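\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Tr}{\mathrm{Tr}\,}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}

\begin{document}

\centerline{\LARGE\bf Chaotic Multiple Giants}
\vskip 10mm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The operators of $\mathcal N=4$ super Yang-Mills dual to $p$ giant gravitons with open strings reduce to harmonic oscillators at one loop. This non-planar integrability has been expected to persist at higher loops. We show that in the large $N_c$ effective theory it persists for $p\le3$ and is lost for every $p\ge4$. If all pairs of $p\ge 4$ giants are joined by the same number of strings, the one-loop charges have no perturbative completion, whatever the terms beyond two loops are. With the square-root energy of a stretched string, there is no complete set of meromorphic charges at any non-zero 't~Hooft coupling, and for $p\ge6$ the motion is chaotic arbitrarily close to the BPS states.
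\end{abstract}

\tableofcontents

\section{Introduction}

Integrability solves the spectral problem of planar $\mathcal N=4$ super Yang-Mills (SYM). Operators of dimension $O(N_c)$, which are dual to giant gravitons \cite{MST,CJR}, define a different large $N_c$ limit. It is natural to ask whether this limit is also solvable.

\bigskip
We begin with what is known at weak coupling.

Consider $O(N_c)$ fields $Z$ arranged in $p$ long columns, together with a few fields $Y$. The mixing of the $Y$'s is diagonalized by Gauss graphs, in which $n_{ij}$ edges represent the strings between the giants $i$ and $j$ \cite{Coset}. The one-loop mixing of the $Z$'s gives decoupled oscillators, a property called non-planar integrability \cite{CKL,Osc}. The authors of \cite{TwoLoop} argued that it survives at two loops, and left the higher loops as an open question. Suzuki \cite{Suzuki} assumed that the dilatation operators of different loop orders commute. He obtained an all-loop spectrum linear in the oscillator numbers, with an undetermined function $\tilde f(\lambda)$. He also noticed that the commutation fails for $p>2$ unless a continuum limit is taken.

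\bigskip
A second line of work starts from the strings.

Berenstein introduced collective coordinates $z_i$ for the giants, and discussed how strings change their motion at one loop \cite{B13}. The energy of a string between two given positions was computed to two loops in \cite{BD}. The central extension of $\mathfrak{su}(2|2)$ completes it to a square root \cite{BD,B14}; see also \cite{Magnon,Central}. The integrability of open strings on fixed branes has been examined in \cite{BCV,CTZ}, and chaotic level statistics has been observed for short non-planar operators \cite{MPS}. To our knowledge, the integrability of the giants' own motion beyond the oscillator approximation has not been decided.

\bigskip
This paper decides it as a function of $p$. Write $K_p$ for the Gauss graph in which all $n_{ij}$ equal the same $n>0$. We say that a graph has \emph{six equivalent giants} if, after relabeling,
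\begin{equation}
n_{ij}=n>0\quad(1\le i<j\le6),\qquad n_{1k}=\dots=n_{6k}\quad(k>6).
\label{six}
\end{equation}
The rest of the graph is arbitrary, and $K_p$ with $p\ge6$ is an example. Our results are as follows.
\begin{enumerate}
\item On a connected graph, the one- and two-loop Hamiltonians commute if and only if the graph is $K_p$. On $K_p$ with $p\ge3$, the two- and three-loop Hamiltonians do not commute.
\item Every graph with $p\le3$ is nevertheless integrable at all loops.
\item The graphs $K_p$ with $p\ge4$, and all graphs with six equivalent giants, are not integrable, either order by order in $\lambda$ or at any fixed $\lambda>0$.
\item Graphs with six equivalent giants have Smale horseshoes, and hence positive topological entropy, at any $\lambda>0$ and arbitrarily small anomalous dimension. Horseshoes occur already at $p=4$ for suitable unequal $n_{ij}$.
\end{enumerate}

These are statements about the leading large $N_c$ Hamiltonian on a fixed Gauss graph, which is the setting of \cite{Osc,TwoLoop,Suzuki}. The order-by-order part of the third result uses only the one- and two-loop terms, which we derive in Appendix \ref{app:two}. It allows arbitrary loop corrections to both the Hamiltonian and the charges. It is therefore different from the chaos produced by truncating an integrable model \cite{Caputa}. For the three-loop term and for finite $\lambda$, we take the square root of \cite{BD,B14} as an input.

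Section \ref{sec:mixing} sets up the Hamiltonian and proves the first result. Section \ref{sec:all} proves the other three. The dual D3-brane motion is discussed in Sections \ref{sec:strong} and \ref{sec:comments}.

\section{Mixing of huge operators at large $N_c$}\label{sec:mixing}

\subsection{Perturbative dilatation operator}

Let $D=\sum_\ell (g_{\rm YM}/4\pi)^{2\ell}D_\ell$ and $\lambda=g_{\rm YM}^2N_c$. Denote the column lengths by $l_i$, and introduce oscillators with
\begin{equation}
[d_i,d_j^\dagger]=\delta_{ij},\qquad d_i^\dagger d_i=N_c-l_i+O(1),\qquad d_{ij}=d_i-d_j .
\end{equation}
At leading order in $N_c$, the dilatation operator acts on the Gauss graph basis as
\begin{align}
D_1&=2\sum_{i<j}n_{ij}\,d_{ij}^\dagger d_{ij},\label{D1}\\
D_2&=2\sum_{i<j}n_{ij}\,d_{ij}^\dagger\big(l_i+l_j-2N_c+d_i^\dagger d_j+d_j^\dagger d_i\big)d_{ij}
=-2\sum_{i<j}n_{ij}\,(d_{ij}^\dagger)^2d_{ij}^2 .\label{D2}
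\end{align}
The two-loop formula in \cite{Suzuki}, based on \cite{TwoLoop}, has the total length $L$ in place of $l_i+l_j$. The two agree at $p=2$. For $p>2$, Appendix \ref{app:two} gives \eqref{D2}, in agreement with the string energy of \cite{BD}.

\subsection{Classical limit}

The variables $z_i=d_i/\sqrt{N_c}$ become classical at large $N_c$, and are the positions of the giants in the unit disk \cite{B13}. After rescaling time by $N_c$,
\begin{equation}
\{z_i,\bar z_j\}=-i\delta_{ij},\qquad i\dot z_i=\frac{\partial H}{\partial\bar z_i},\qquad H=\Delta-L .
\end{equation}
Define
\begin{equation}
z_{ij}=z_i-z_j,\quad s_{ij}=|z_{ij}|^2,\quad H_\ell=\sum_{i<j}n_{ij}\,s_{ij}^\ell,\quad \kappa=\frac{\lambda}{4\pi^2}.
\end{equation}
Then \eqref{D1} and \eqref{D2} give
\begin{equation}
H=\frac\kappa2\,H_1-\frac{\kappa^2}8\,H_2+O(\kappa^3).
\label{Hpert}
\end{equation}
The string energy of \cite{BD,B14} completes this series to
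\begin{equation}
H=\sum_{i<j}n_{ij}\,h(s_{ij}),\qquad h(s)=\sqrt{1+\kappa s}-1 .
\label{Hall}
\end{equation}
The Hamiltonian is invariant under a common translation of the $z_i$. It also conserves $J=\sum_i|z_i|^2$, which measures $pN_c$ minus the number of $Z$'s, in units of $N_c$.

By a \emph{complete set of charges} we mean $p$ functions $F_a$ which commute with each other, with $H$ and with $J$, and satisfy $dF_1\wedge\dots\wedge dF_p\ne0$. We consider two classes.
\begin{itemize}
\item \emph{Perturbative charges} are formal power series in $\lambda$ whose coefficients are polynomials in $z,\bar z$. They include the large $N_c$ symbols of operators that are polynomial in the oscillators at each loop order.
\item \emph{Meromorphic charges} are defined at fixed $\lambda$. They are meromorphic in a complex neighborhood of some real ball around $z=0$, however small.
\end{itemize}
Complexification means that $z$ and $\bar z$ are treated as independent.

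\subsection{Commutation relations}\label{sec:comm}

Brackets of the $s_{ij}$ vanish for disjoint pairs. For overlapping pairs,
\begin{equation}
\{s_{ij},s_{ik}\}=2\,\Im(\bar z_{ij}z_{ik})\equiv\mathcal A_{ijk},
\end{equation}
which is totally antisymmetric in $i,j,k$. It follows that
\begin{equation}
\{H_\ell,H_m\}=\ell m\sum_{i<j<k}\mathcal A_{ijk}\,
\det\begin{pmatrix}1&1&1\\
n_{ij}s_{ij}^{\ell-1}&n_{ik}s_{ik}^{\ell-1}&n_{jk}s_{jk}^{\ell-1}\\
n_{ij}s_{ij}^{m-1}&n_{ik}s_{ik}^{m-1}&n_{jk}s_{jk}^{m-1}\end{pmatrix}.
\label{bracket}
\end{equation}

For $(\ell,m)=(1,2)$ the determinant is $c_{ij}s_{ij}+c_{ik}s_{ik}+c_{jk}s_{jk}$, where
\begin{equation}
c_{ij}=n_{ij}(n_{jk}-n_{ik}),\quad c_{ik}=n_{ik}(n_{ij}-n_{jk}),\quad c_{jk}=n_{jk}(n_{ik}-n_{ij}).
\end{equation}
The monomial $z_i^2\bar z_j\bar z_k$ comes only from the triple $ijk$, and its coefficient is $2i(c_{ij}-c_{ik})$. Hence $\{H_1,H_2\}=0$ forces the three $c$'s to be equal. Their sum vanishes identically, so each of them vanishes. Thus $n_{ij}>0$ implies $n_{ik}=n_{jk}$ for all other $k$, and a connected graph must be $K_p$. Conversely, on $K_p$ the function $H_1=n(pJ-|\sum_i z_i|^2)$ commutes with every $H_\ell$.

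Now take $K_p$ and $(\ell,m)=(2,3)$, and set $z_3=\dots=z_p$. Only the triples $12k$ contribute to \eqref{bracket}, and
\begin{equation}
\{H_2,H_3\}=6(p-2)\,n^2\mathcal A_{123}\,(s_{13}-s_{12})(s_{23}-s_{12})(s_{23}-s_{13})\ne0 .
\end{equation}
This proves the first result.

The continuum limit of \cite{TwoLoop,Suzuki} does not detect these brackets. It keeps $s_{ij}=O(1/N_c)$, where $H_2$ is negligible compared with $H_1$. A finite anomalous dimension requires $s_{ij}=O(1)$.

\section{All-loop dynamics}\label{sec:all}

The failure of commutation does not exclude integrability, because the charges may receive loop corrections. We now examine this possibility.

\subsection{Two and three giants}

For $p=2$, the functions $J$ and $|z_1+z_2|^2$ are a complete set of charges. The relative oscillator $d_{12}/\sqrt2$ has occupation number $2m$, where $m$ is the mode number of \cite{Suzuki}. Hence $s_{12}=4m/N_c$, and \eqref{Hall} gives
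\begin{equation}
\Delta-L=n_{12}\Big(\sqrt{1+\frac{\lambda m}{\pi^2N_c}}-1\Big).
\label{p2}
\end{equation}
The linear ansatz $\tilde f(\lambda)\,n_{12}\,m/N_c$ is the region $1\ll m\ll N_c$ of this formula, with $\tilde f=\lambda/2\pi^2$. For $m=O(N_c)$ it already misses the two-loop term \eqref{D2}.

For $p=3$, the functions $J$, $|\sum_i z_i|^2$ and $H$ commute. Let $b\in\mathbb C^2$ be orthonormal relative coordinates. Put $S=|b|^2=J-\frac13|\sum_i z_i|^2$, and let $\vec\nu=b^\dagger\vec\sigma\,b/S$ be the Bloch vector. Then
\begin{equation}
H=\sum_{i<j}n_{ij}\Big(\sqrt{1+\kappa S\,(1+\vec e_{ij}\cdot\vec\nu)}-1\Big),
\label{p3}
\end{equation}
where the $\vec e_{ij}$ are three coplanar unit vectors at $120^\circ$. If any string is present, strict concavity shows that \eqref{p3} is not constant on the sphere. The three charges are therefore independent, which proves the second result.

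The mixing problem has thus been reduced to a single spin of size $N_cS/2$. Its large $N_c$ levels follow by quantizing the area enclosed by the level curves of \eqref{p3}. The same reduction is familiar for three point vortices \cite{Aref}.

\subsection{An exact solution for four or more giants}\label{sec:orbit}

We treat the graphs of the third result together, by choosing a subspace $V\subset\mathbb C^p$ and a number $q$:
\begin{equation}
\begin{aligned}
K_4,\,K_5:&\quad V=\Big\{\sum_iz_i=0\Big\}, && q=p,\\
\text{\eqref{six}}:&\quad V=\{(z_1,-z_1,z_3,-z_3,z_5,-z_5,0,\dots,0)\}, && q=6+\frac1n\sum_{k>6}n_{1k}.
\end{aligned}
\end{equation}
Note that $q=p$ for every $K_p$. The first subspace is preserved by the flow owing to translation invariance. The second is preserved because it is the fixed set of the symmetry $z\mapsto-(12)(34)(56)z$.

For $m$ numbers with zero sum we have
\begin{equation}
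\sum_{i<j}|z_{ij}|^4=m\sum_i|z_i|^4+\Big|\sum_iz_i^2\Big|^2+2\Big(\sum_i|z_i|^2\Big)^2 .
\end{equation}
Therefore, on $V$,
\begin{equation}
H_1=nqJ,\qquad H_2=n\Big(q\sum_i|z_i|^4+\Big|\sum_iz_i^2\Big|^2+2J^2\Big).
\label{onV}
\end{equation}
The one-loop flow on $V$ is a rigid rotation. The non-trivial motion is governed by the two-loop Hamiltonian, which we write in a rotating frame as
\begin{equation}
\mathcal K=H_2/n-\mu J,\qquad \mu=q/2+6 .
\end{equation}

The fixed set of $z\mapsto-(12)(34)z$ is an invariant plane $\Pi\subset V$,
\begin{equation}
z=\tfrac12\,(u_1+u_2,\;-u_1-u_2,\;u_1-u_2,\;-u_1+u_2,\;0,\dots,0).
\end{equation}
The permutation $(13)(24)$ acts on $\Pi$ as $u_2\to-u_2$, and $(34)$ acts as $u_1\leftrightarrow u_2$. On this plane $J=|u_1|^2+|u_2|^2$, and
\begin{equation}
\mathcal K=\Big(\frac q4+3\Big)J^2-\mu J+\Big(\frac q2-2\Big)|u_1u_2|^2+\Big(\frac q2+2\Big)\Re(u_1^2\bar u_2^2).
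\end{equation}
At $J=1$ the equations of motion are
\begin{equation}
i\dot u_1=\Big(\frac q2-2\Big)|u_2|^2u_1+\Big(\frac q2+2\Big)u_2^2\,\bar u_1,\qquad(1\leftrightarrow2).
\end{equation}
Put $k=\sqrt{q+4}$ and $e^{i\varphi}=(2+i\sqrt q)/k$. Then $(\frac q2-2)+(\frac q2+2)e^{\pm2i\varphi}=\pm2i\sqrt q$, and we obtain the solution
\begin{equation}
u_1=\sqrt{1-\tau}\;e^{i\varphi/2},\qquad u_2=\sqrt\tau\;e^{-i\varphi/2},\qquad \dot\tau=4\sqrt q\,\tau(1-\tau).
\label{orbit}
\end{equation}
It runs from an equilibrium with $u_2=0$ to one with $u_1=0$. In between, the four giants form a parallelogram and exchange partners. Orbits of this form are known as sliders in the resonant nonlinear Schr\"odinger system \cite{CKSTT}.

\subsection{Fluctuations and monodromy}\label{sec:mono}

Consider fluctuations $\delta$ in the orthogonal complement of $\Pi$ in $V$. They decouple from all other fluctuations, because they span the part of $V$ that is odd under $z\mapsto-(12)(34)z$. We parametrize them as
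\begin{equation}
\begin{aligned}
K_4:&\quad\delta=\tfrac c2\,(1,1,-1,-1),\\
K_5:&\quad\delta=\tfrac c2\,(1,1,-1,-1,0)+\tfrac{c'}{\sqrt{20}}\,(1,1,1,1,-4),\\
\text{\eqref{six}}:&\quad\delta=\tfrac w{\sqrt2}\,(0,0,0,0,1,-1,0,\dots,0).
\end{aligned}
\end{equation}
Along the solution \eqref{orbit},
\begin{equation}
Q\equiv\sum_iz_i^2=\frac{2+i\sqrt q\,(1-2\tau)}k\equiv Q_1+iQ_2 .
\end{equation}
Since $\sum_i z_i\delta_i=\sum_i\bar z_i\delta_i=0$, the quadratic part of $\mathcal K$ is
\begin{equation}
q\sum_i\Big(4|z_i|^2|\delta_i|^2+2\,\Re(\bar z_i^2\delta_i^2)\Big)+2\,\Re\Big(\bar Q\sum_i\delta_i^2\Big)-\Big(\frac q2+2\Big)\sum_i|\delta_i|^2 .
\label{quad}
\end{equation}
Each mode $v=v_1+iv_2$ contributes a term $\alpha|v|^2+\beta\,\Re(\bar Qv^2)$. By itself, this term gives
\begin{equation}
4\sqrt q\,\tau(1-\tau)\,\frac d{d\tau}\begin{pmatrix}v_1\\v_2\end{pmatrix}
=\begin{pmatrix}\beta Q_2&\alpha-\beta Q_1\\-\alpha-\beta Q_1&-\beta Q_2\end{pmatrix}\begin{pmatrix}v_1\\v_2\end{pmatrix}.
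\label{hyper}
\end{equation}
This is a hypergeometric system. Since $|Q|=1$ at $\tau=0,1$, its exponents there are $\pm\sqrt{\beta^2-\alpha^2}/(4\sqrt q)$. At infinity the residue is diagonal, with $v_1\sim\tau^{\beta/2k}$ and $v_2\sim\tau^{-\beta/2k}$. From \eqref{quad} we read off
\begin{equation}
\begin{array}{c|c|cc|c|c}
&v&\alpha&\beta&\text{exponents at }\tau=0,1&\beta/2k\\\hline
K_4&c&0&4&\pm1/2&1/\sqrt2\\
K_5&c&1/2&9/2&\pm1/2&3/4\\
&c'&-7/2&5/2&\pm i\sqrt{30}/20&5/12\\
\text{\eqref{six}}&w&-q/2-2&2&\pm i\sqrt{q+8}/8&1/k
\end{array}
\label{table}
\end{equation}
For $K_5$, the form \eqref{quad} also contains the mixing term
\begin{equation}
\frac{2\sqrt5}3\,\rho\,\big(7c_1c'_1+c_2c'_2\big),\qquad\rho=\sqrt{\tau(1-\tau)} .
\label{mix}
\end{equation}
In this case we use the variables $(c,\rho c')$, in which the equations have rational coefficients.

Let $M_0$ and $M_1$ be the monodromy matrices around $\tau=0$ and $\tau=1$, based at $\tau=1/2$. They have the following two properties:
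\begin{enumerate}
\item[(a)] the eigenvalues of $M_0$ and $M_1$ are real and all of one sign;
\item[(b)] the product $M_0M_1$ has a non-real eigenvalue.
\end{enumerate}
To check them, recall that at a simple pole the eigenvalues of the monodromy are $e^{2\pi i\gamma}$, where $\gamma$ runs over the eigenvalues of the residue.

For $K_4$ and for \eqref{six}, both properties follow from \eqref{table}. The eigenvalues of $M_0M_1$ are $e^{\pm\sqrt2\pi i}$ and $e^{\pm2\pi i/k}$ respectively, and $k>2$.

For $K_5$, the residues at $\tau=0,1$ in the variables $(c,\rho c')$ are block triangular. Their eigenvalues are $\pm\frac12$ and $\frac12\pm i\sqrt{30}/20$. All eigenvalues of $M_0$ and $M_1$ are therefore negative, which gives (a). Near infinity $\rho\sim\pm i\tau$ is single-valued, so we may return to $(c,c')$, where the system has a simple pole. By \eqref{hyper} and \eqref{mix}, the residue at infinity couples $c_1$ only to $c_2'$, and $c_2$ only to $c_1'$. The first block has trace $\frac34-\frac5{12}=\frac13$. Hence two eigenvalues of $M_0M_1$ have the product $e^{\pm2\pi i/3}$, which gives (b).

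The complexified orbit $\Gamma$ has the local coordinates $\sqrt\tau$ and $\sqrt{1-\tau}$ at its two ends. The monodromies on $\Gamma$ around the two equilibria are thus $A=M_0^2$ and $B=M_1^2$, and both have positive eigenvalues.

A matrix with positive eigenvalues is the principal $r$-th root of its $r$-th power, and hence is a polynomial in that power. By (a), $M_0$ is then a polynomial in $A^r$, and $M_1$ is a polynomial in $B^r$. If $A^r$ and $B^r$ commuted, so would $M_0$ and $M_1$. Their product would have real eigenvalues, contrary to (b). We conclude that
\begin{equation}
[A^r,B^r]\ne0\qquad\text{for all }r\ge1 .
\label{noncomm}
\end{equation}

We will combine this with the theorem of Morales-Ruiz and Ramis \cite{MR}.
\begin{quote}
Suppose that a holomorphic Hamiltonian system with $p$ degrees of freedom has $p$ independent commuting first integrals, meromorphic in a neighborhood of a non-constant complex orbit. They need not be regular or independent on the orbit itself. Then the differential Galois group of the linearized equations along the orbit has an abelian identity component.
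\end{quote}
The monodromy group is a subgroup of the Galois group, and the identity component has finite index. In an integrable system, suitable powers of any two monodromy matrices must therefore commute. The same holds for their restrictions to a decoupled block of fluctuations.

\subsection{Absence of perturbative charges}\label{sec:pert}

Suppose that \eqref{Hpert}, with arbitrary polynomial terms at higher loops, has a complete set of perturbative charges. Normalize them as $F_a=G_a+\lambda G'_a+\dots$ with $G_a\ne0$.

First we arrange that the $G_a$ are independent, following Ziglin \cite{Ziglin82}. If they are dependent, choose a non-zero polynomial $P$ of least degree with $P(G)=0$. Choose $j$ such that $\partial_jP$ is not the zero polynomial. By minimality, $\partial_jP(G)\ne0$. The series $P(F)$ is non-zero because the $F_a$ are independent, and it starts at some order $\lambda^m$ with $m\ge1$.

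Replace $F_j$ by $\lambda^{-m}P(F)$. This gives another complete set, and multiplies $dF_1\wedge\dots\wedge dF_p$ by $\lambda^{-m}\partial_jP(F)$. The order in $\lambda$ of this form drops by $m$, and it cannot become negative. After finitely many steps the $G_a$ are independent. They commute with each other and with $J$.

Next, the two lowest orders of $\{F_a,H\}=0$ read
\begin{equation}
\{G_a,H_1\}=0,\qquad\{G_a,H_2\}=16\pi^2\,\{G'_a,H_1\}.
\end{equation}
Average the second equation over the flow of $H_1$, which consists of unitary linear maps. The right-hand side averages to zero, and $G_a$ is invariant. Hence $\{G_a,\overline H_2\}=0$, where $\overline H_2$ is the average of $H_2$.

The polynomial $\overline H_2$ inherits the translation, rotation and permutation symmetries of $H_2$, so its flow preserves $V$. It equals $H_2$ on $V$, because the flow of $H_1$ acts there by a common phase.

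The $G_a$ are thus $p$ independent commuting integrals of $\overline H_2/n-\mu J$. This Hamiltonian has the orbit \eqref{orbit} and the fluctuations of Section \ref{sec:mono}. The theorem of Morales-Ruiz and Ramis now contradicts \eqref{noncomm}. There is no complete set of perturbative charges.

\subsection{Absence of charges at finite coupling}\label{sec:finite}

Fix $\lambda>0$. The only properties of $h$ needed in this subsection are analyticity at $s=0$ and $h''(0)\ne0$. Rescale $z\to\sqrt\epsilon\,z$, and define in the new variables
\begin{equation}
\mathcal K_\epsilon=\frac{2\big(H-\epsilon\,nq\,h'(0)J\big)}{n\,h''(0)\,\epsilon^2}-\mu_\epsilon J .
\label{Keps}
\end{equation}
Every charge is a first integral of $\mathcal K_\epsilon$. If $\mu_\epsilon=\mu+O(\epsilon)$, then \eqref{onV} shows that $\mathcal K_\epsilon=\mathcal K+O(\epsilon)$ on $V$, analytically in $z,\bar z,\epsilon$. We claim that the orbit and the relation \eqref{noncomm} survive for small $\epsilon$.

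The plane $\Pi$ is exactly invariant. Its reduction by the common phase at $J=1$ is a sphere, with one degree of freedom. The poles $u_2=0$ and $u_1=0$ are stationary owing to the symmetry $(13)(24)$. They have equal energies and equal rotation frequencies owing to $(34)$. We choose $\mu_\epsilon$ to cancel this frequency.

At $\epsilon=0$ the poles are non-degenerate saddles, joined by the level curve \eqref{orbit}. Since their energies stay equal, the connection persists for small $\epsilon$. Its lift to $\Pi$ approaches equilibria of $\mathcal K_\epsilon$ exponentially, at a rate $\omega_0=2\sqrt q+O(\epsilon)$.

Let $\Gamma_\epsilon$ consist of a thin complex strip around this orbit, together with the punctured holomorphic unstable and stable curves at its ends. These pieces depend analytically on $\epsilon$. The fluctuations normal to $\Pi$ in $V$ still decouple by symmetry. Their monodromies $A_\epsilon,B_\epsilon$ around the two ends tend to $A,B$, and so do not commute for small $\epsilon$.

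It remains to control the powers. The eigenvalues of $A_\epsilon$ are $e^{2\pi i\omega/\omega_0}$, where $\omega$ runs over the linearized growth rates of the normal modes at the equilibrium $u_2=0$. For $K_5$, the modes $c$ and $c'$ decouple at this point, since they have opposite parity under $(13)(24)$. There are two cases.
\begin{itemize}
\item The modes $c'$ and $w$ are real Hamiltonian systems of one degree of freedom, and are elliptic at $\epsilon=0$. Their rates $\omega$ remain purely imaginary.
\item For $K_4$ and $K_5$, the symmetry $(24)$ fixes the equilibrium and exchanges $c$ with $u_2$. Hence $\omega=\pm\omega_0$ exactly for the mode $c$.
\end{itemize}
All eigenvalues of $A_\epsilon$ are therefore positive. The same is true of $B_\epsilon$, by the symmetry $(34)$. Each matrix is a polynomial in any of its powers, so $[A_\epsilon^r,B_\epsilon^r]\ne0$ for all $r\ge1$.

For small $\epsilon$, the real orbit and its endpoints lie in any given ball around $z=0$. We can shrink $\Gamma_\epsilon$ into any complex neighborhood of that ball without changing the monodromy. By the theorem of Morales-Ruiz and Ramis, there is no complete set of meromorphic charges. This finishes the proof of the third result.

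\subsection{Chaos}\label{sec:chaos}

To pass from complex monodromy to real motion, we use a theorem of Yagasaki and Yamanaka \cite[Theorem 3.2(i) and Section 2.1]{YY}. It extends earlier work on homoclinic loops, beginning with \cite{Lerman}.
\begin{quote}
Let an analytic Hamiltonian system with two degrees of freedom have an invariant symplectic plane, containing two saddles joined by an orbit. Suppose that the normal modes at the saddles are elliptic, with equal frequencies and with Hessians of the same sign. If the monodromies of the normal fluctuations around the two saddles do not commute, then the small periodic orbits of equal energy around the saddles are joined by transverse heteroclinic orbits. If the same holds for a connection in the opposite direction, there are transverse homoclinic orbits.
\end{quote}
Transverse homoclinic orbits give a horseshoe, by the Smale--Birkhoff theorem.

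Consider a graph with six equivalent giants. The reduction of $V$ at $J=1$ is $\mathbb{CP}^2$. On the closure of our orbit $u_1\ne u_2$, so we can fix the phase by $u_1-u_2>0$. Then $(u_1+u_2)/\sqrt2$ and $w$ are canonical coordinates, and the plane $w=0$ is invariant. This gauge choice multiplies $w$ by a factor that is single-valued on $\Gamma_\epsilon$, and does not affect the monodromy.

The mode $w$ is elliptic by \eqref{table}. The symmetry $(34)$ exchanges the two saddles, so their frequencies and signs agree. It also maps our orbit to a connection in the opposite direction. Finally, $[A_\epsilon,B_\epsilon]\neq0$. All the hypotheses hold, and we obtain horseshoes for every $\lambda>0$ and every sufficiently small $\epsilon$. Their anomalous dimension is $H=O(\epsilon)$.

The strength of the effect can be computed at $\epsilon=0$. Put $a=\sqrt{q+8}/8$. Let $T\in SU(1,1)$ relate the bases of definite frequency at $t\to-\infty$ and $t\to+\infty$. In the first basis,
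\begin{equation}
M_0=\mathrm{diag}(e^{-2\pi a},e^{2\pi a}),\qquad M_1=T^{-1}\,\mathrm{diag}(e^{2\pi a},e^{-2\pi a})\,T .
\end{equation}
Hence $\mathrm{tr}\,M_0M_1=2-4|T_{12}|^2\sinh^2 2\pi a$. Equating this with $2\cos(2\pi/k)$, we find
\begin{equation}
|T_{12}|=\frac{\sin\big(\pi/\sqrt{q+4}\big)}{\sinh\big(\frac\pi4\sqrt{q+8}\big)}\ne0 .
\label{bogo}
\end{equation}
This Bogoliubov coefficient measures how the fifth and sixth giants are excited when the first four exchange partners.

\bigskip
For $K_4$ the normal mode is hyperbolic, and the theorem does not apply. It can be made elliptic by adding two strings. Take $n_{12}=n_{34}=n+1$ and all other $n_{ij}=n$. For odd $n$ every vertex has even degree, so the Gauss law can be satisfied. The symmetries $(12)(34)$, $(13)(24)$ and $(34)$ are unbroken.

Choose $\epsilon=1/(n\kappa)$, and note that $s_{12}+s_{34}=2(J-|c|^2)$ on $V$. After a shift of $\mu_\epsilon$, the Hamiltonian \eqref{Keps} becomes
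\begin{equation}
\mathcal K_\epsilon=\mathcal K+8|c|^2+O(1/n).
\end{equation}
At $n=\infty$, the orbit \eqref{orbit} is unchanged, and \eqref{hyper} holds with $(\alpha,\beta)=(8,4)$. The exponents are $\pm i\sqrt3/2$ at $\tau=0,1$, and $\pm1/\sqrt2$ at infinity. Thus (a) and (b) hold, and the mode $c$ is elliptic. The preceding arguments, with $1/n$ as the small parameter, give a horseshoe for all large odd $n$. This completes the proof of the fourth result.

\section{Strong coupling}\label{sec:strong}

The same first-order dynamics follows from the D3-brane action. We recall the argument, which is in the spirit of \cite{DWW,B13}.

A round D3-brane of radius $r$ in the unit ${\rm S}^5$ has the Lagrangian \cite{MST}
\begin{equation}
\mathcal L=N_c\Big(-r^3\sqrt{1-\frac{\dot r^2}{1-r^2}-(1-r^2)\dot\phi^2}+r^4\dot\phi\Big).
\end{equation}
Set $\phi=t+\vartheta$ and $z=\sqrt{1-r^2}\,e^{i\vartheta}$. To first order in the velocities, $\mathcal L=N_c(1-|z|^2)\dot\vartheta$. A string along the chord from $z_i$ to $z_j$ costs the energy $\sqrt\lambda\,|z_{ij}|/2\pi$ \cite{HM}. Up to a total derivative, we obtain
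\begin{equation}
\mathcal L=\frac{iN_c}2\sum_i(\bar z_i\dot z_i-\dot{\bar z}_iz_i)-\frac{\sqrt\lambda}{2\pi}\sum_{i<j}n_{ij}|z_{ij}| .
\end{equation}
This is \eqref{Hall} in the region $\kappa s_{ij}\gg1$. The velocities are $O(\sqrt\lambda/N_c)$, so the omitted quadratic terms are $O(\lambda/N_c)$.

\section{Comments on AdS/CFT}\label{sec:comments}

\subsection{Comparison with Kaluza-Klein modes}

In \cite{Suzuki}, the gauge theory oscillator was identified with a Kaluza-Klein vibration of one brane. Such vibrations have frequencies of $O(1)$, and so do their level spacings. The spacing in \eqref{p2} is $O(1/N_c)$. It matches instead the precession of two round branes around each other, whose frequency is $2n_{12}h'(s_{12})/N_c$. The spectrum is gapless because the branes can approach each other continuously.

The giants therefore move like point vortices with a smooth interaction. The threshold $p=4$ has a classical counterpart in the logarithmic vortex problem \cite{Ziglin80}, although that Hamiltonian and its analysis are different.

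\subsection{Range of validity}

The effective Hamiltonian requires $|z_{ij}|\gg N_c^{-1/2}$, whereas the endpoints of \eqref{orbit} have coincident giants. This does not affect Section \ref{sec:pert}, which is a statement about polynomials. Section \ref{sec:finite} allows the charges to have poles at coincidences.

For $K_6$ and $K_7$, the chaos occurs among well separated giants. Each locus $z_i=z_j$ is invariant, being fixed by a symmetry. The transverse orbits pass near $\tau=1/2$ with small $w\ne0$, where all positions are distinct. Restrict the horseshoe to the orbits that return to this region at bounded intervals. For a large enough bound, they form a compact set of positive entropy which avoids all the loci. The distances on this set have a lower bound independent of $N_c$. For $p\ge8$, the spectator giants coincide on our invariant subspace.

The chaotic motion takes place over times of $O(N_c)$. Processes that change the Gauss graph have amplitudes suppressed at large $N_c$, and are absent from the effective theory. We have not estimated their cumulative effect over such times.

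\section{Summary}

We studied the mixing of operators dual to $p$ giant gravitons beyond the oscillator approximation. The Hamiltonians of different loop orders do not all commute on any connected Gauss graph with $p\ge3$. Three giants remain integrable at all loops. For every $p\ge4$ the complete graph is not integrable, and the obstruction is already present at two loops. The question of \cite{TwoLoop} thus has a negative answer, with a sharp threshold in $p$. For six equivalent giants the motion is chaotic at every coupling, with the explicit mixing coefficient \eqref{bogo}.

\bigskip
Several problems remain.

We have not classified all Gauss graphs with $p\ge4$. If the non-zero one-loop frequencies are rationally independent, the Birkhoff normal form provides formal charges to all orders, and the question becomes one of convergence. For $K_4$ and $K_5$ we proved non-integrability, but not the existence of a horseshoe. Finally, our orbits have small $\kappa s_{ij}$. It would be interesting to follow them into the region of long classical strings, and to study the level statistics at finite $N_c$.

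\appendix

\section{Two-loop dilatation operator}\label{app:two}

We derive \eqref{D1} and \eqref{D2} at leading order in $N_c$. With $W=[Y,Z]$ and $\check W=[\check Y,\check Z]$, the dilatation operator of the $\mathfrak{su}(2)$ sector is \cite{BKS}
\begin{equation}
\begin{aligned}
D_1&=-2:\!\Tr W\check W\!:,\\
D_2&=-2:\!\Tr[W,\check Z][\check W,Z]\!:-\,2:\!\Tr[W,\check Y][\check W,Y]\!:-\,2(N_c-1)D_1 .
\end{aligned}
\label{BKS}
\end{equation}
We represent the giants by fermionic integrals, as in \cite{BG,BW}:
\begin{equation}
\Psi(x)=\int d\bar\chi\,d\chi\;e^{\sum_k\bar\chi_k(x_k-Z)\chi_k}\prod_{\text{edges }i\to j}\bar\chi_iY\chi_j .
\end{equation}
In $\det(x_k-Z)$, a column of length $l_k$ multiplies $x_k^{N_c-l_k}$. Thus $x_k$ and $\pi_k\equiv\bar\chi_k\chi_k=\partial/\partial x_k$ realize the oscillators, with $x_k\pi_k=N_c-l_k$. Both are $O(\sqrt{N_c})$, so their ordering is immaterial.

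Under the integral, $\check Z$ acts as $\sum_k\chi_k\bar\chi_k$. The derivative $\check Y$ removes an edge $i\to j$ and acts as $-\chi_j\bar\chi_i$. For a word $U$ containing $Y$, integration by parts gives
\begin{equation}
\bar\chi_iZU\chi_j\simeq x_i\,\bar\chi_iU\chi_j,\qquad
\bar\chi_iUZ\chi_j\simeq x_j\,\bar\chi_iU\chi_j,\qquad
\bar\chi_kZ\chi_k\simeq x_k\pi_k-N_c .
\label{SD}
\end{equation}
The omitted terms split off a trace, reconnect strings, or remove a factor $x\pi=O(N_c)$. A word or trace of $r$ letters has norm $O(N_c^{r/2})$, so these terms are smaller by at least $N_c^{-1/2}$.

For $k\ne l$, applying the integration by parts to either end of $\bar\chi_kZ\chi_l$ shows that $(x_k-x_l)\bar\chi_k\chi_l=O(1)$. We can therefore drop the off-diagonal bilinears when the giants are separated. On the edge $i\to j$ this leaves
\begin{equation}
\check Y\check Z\simeq\pi_i\check Y,\qquad\check Z\check Y\simeq\pi_j\check Y,\qquad\check W\simeq\pi_{ij}\check Y,\qquad
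\bar\chi_iW\chi_j\simeq-x_{ij}\,\bar\chi_iY\chi_j ,
\end{equation}
where $x_{ij}=x_i-x_j$ and $\pi_{ij}=\pi_i-\pi_j$. Each edge thus contributes $2x_{ij}\pi_{ij}$ to $D_1$, which is \eqref{D1}.

The first trace of $D_2$ has four terms. In units of $\Tr W\check W$ on the same edge, they are
\begin{equation}
\begin{aligned}
\Tr W\check Z\check WZ&\simeq x_i\pi_j,&\qquad-\Tr W\check ZZ\check W&\simeq N_c-x_j\pi_j,\\
\Tr\check ZWZ\check W&\simeq x_j\pi_i,&\qquad-\Tr\check ZW\check WZ&\simeq N_c-x_i\pi_i .
\end{aligned}
\end{equation}
Their sum is $l_i+l_j+x_i\pi_j+x_j\pi_i=2N_c-x_{ij}\pi_{ij}$. The term $2N_c$ cancels against the last term of \eqref{BKS}.

The second trace of $D_2$ contains only one $\check Z$. By the same counting, it is at most $O(N_c^{3/2})$ when the number of $Y$'s is finite. At order $N_c^2$, each edge therefore contributes $-2(x_{ij}\pi_{ij})^2$ to $D_2$, which is \eqref{D2}.

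\end{document}
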